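\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\td}{td}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{MainThm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\title{The real geometry of antisymplectic involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

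\subjclass[2020]{14J42, 14J28, 14P25, 53C26}
\keywords{Hyperk\"ahler manifolds, antisymplectic involutions, real structures, compactified Jacobians}

\begin{document}

\begin{abstract}
An ample class of square $2$ on a hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$-type determines an antisymplectic involution.
Flapan, Macr\`i, O'Grady and Sacc\`a proved that its fixed locus has one or two connected components, according to the divisibility of the class.
We give a short proof, in which a hyperk\"ahler rotation turns the fixed locus into the set of real points of a Hilbert scheme or of a compactified Jacobian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a hyperk\"ahler (HK) manifold of $\mathrm{K3}^{[n]}$-type, with Beauville--Bogomolov--Fujiki form $q$.
For every ample class $\lambda$ with $q(\lambda)=2$ there is a unique involution $\tau$ of $X$ whose invariant lattice in $H^2(X,\ZZ)$ is $\ZZ\lambda$.
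The connected components of $\Fix(\tau)$ were counted by Flapan, Macr\`i, O'Grady and Sacc\`a in \cite{FMOS1}.
The purpose of this note is to give a simpler proof of their theorem.
Since the question is topological, we are free to change the complex structure, and we choose one in which $\tau$ is a complex conjugation.

\subsection{Examples in low dimension}

The \emph{divisibility} $\dv(\lambda)$ is the positive generator of $q(\lambda,H^2(X,\ZZ))\subset\ZZ$; here it is $1$ or $2$.
For $n=1$, the surface $X$ is a double plane and $\Fix(\tau)$ is a smooth plane sextic.
For $n=2$, a general $X$ is a double EPW sextic \cite{OG} and $\Fix(\tau)$ is a connected surface.
Divisibility $2$ first occurs for $n=4$, on the eightfold attached to a cubic fourfold in \cite{LLSvS}.
There $\Fix(\tau)$ has two components, one of which is the cubic (see \cite[Section~1.1]{FMOS1}).

\subsection{Statement of the main result}

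\begin{MainThm*}[Flapan--Macr\`i--O'Grady--Sacc\`a]
Let $X$ be a HK manifold of $\mathrm{K3}^{[n]}$-type, let $\lambda$ be an ample class with $q(\lambda)=2$, and let $\tau$ be the corresponding involution.
Then $\Fix(\tau)$ has exactly $\dv(\lambda)$ connected components.
\end{MainThm*}

\subsection{Ideas from the proof}

By the connectedness of the moduli spaces of pairs $(X,\lambda)$, it is enough to study one example for each $n$ and each divisibility.
By hyperk\"ahler rotation, this example may be any \emph{real} HK manifold whose invariant lattice is generated by a class of square $2$.
Such examples are easy to find.
Indeed, a conjugation acts as $-1$ on the class of every real divisor, so the divisors that come with a moduli construction do not enlarge the invariant lattice.

In divisibility $1$ we take the Hilbert scheme $S^{[n]}$ of a real K3 surface $S$ whose real locus is connected of genus $10$.
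The real locus of $S^{[n]}$ is connected, because two real points can collide and become a conjugate pair.

In divisibility $2$ we arrange that $S$ carries a linear system of curves of genus $n$, some real member of which has no real points.
We take its compactified Jacobian in odd degree.
One component of the real locus comes from the curves without real points, which form a convex set.
The other comes from the curves with real points, and is controlled by the connected space $S^{[n-1]}(\RR)$.

\subsection{Relation to earlier work}

The proof in \cite{FMOS1} is the only earlier one that we know.
It specializes $X$ to a singular symplectic variety, which is linked to a Lagrangian fibration by a divisorial contraction and a chain of flops.
It uses Bridgeland stability, deformations of singular symplectic varieties, a monodromy computation, and a study of compactified Jacobians of singular curves.
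None of these is needed below.
We keep from \cite{FMOS1} the reduction to a single example, and the use of a compactified Jacobian and of its theta divisor on a K3 surface of Picard rank one.
We do not address the further results of \cite{FMOS1,FMOS2} on the linearization of $\lambda$ and on the complex geometry of the components.

Passing between antisymplectic and antiholomorphic involutions by rotation is a standard device.
For K3 surfaces it is known as Donaldson's trick (see \cite{DIK}); for higher dimensions see \cite{BW,FJM}.
Closest in spirit to this note is the work of Billi, Fu, Grossi and Kharlamov \cite{BFGK}, who use rotation and real Hilbert schemes to study the maximality of involutions.
Real Hilbert schemes and compactified Jacobians on K3 surfaces were studied by Kharlamov and R\u{a}sdeaconu \cite{KR}, and real moduli spaces of sheaves by Cattaneo and Fu \cite{CF}.
The sign which separates our two components is the classical distinction between real and quaternionic bundles \cite{GH,Sch}.
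Finally, obtaining real polarized K3 surfaces by deforming hyperelliptic ones, as we do in Section~\ref{sec:K3}, is a method of Nikulin and Saito \cite{NS}.


\section{Rotation of antisymplectic involutions}\label{sec:rotation}

In this section we reduce the Main Theorem to a question about real loci.

A \emph{real structure} on a complex manifold $N$ is an antiholomorphic involution $\sigma$.
Its fixed locus is denoted by $N(\RR)$, and $\sigma$-invariant objects are called \emph{real}.
We write $\sigma$ for all induced real structures as well.
The following elementary facts are used throughout.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Near a real point, $\sigma$ is the conjugation in suitable holomorphic coordinates.
Hence, if $N$ is connected, a proper closed analytic subset meets $N(\RR)$ in a nowhere dense subset.
\item\label{R2} An equivariant submersion between manifolds with involutions restricts to a submersion between the fixed loci, as one sees by taking invariants in the tangent spaces.
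If it is proper, the restriction is a locally trivial fibration.
\item\label{R3} For every divisor $D$ we have $\sigma^*[D]=-[\sigma(D)]$ in $H^2(N,\ZZ)$.
\end{enumerate}

By a \emph{pair} we mean $(X,\lambda)$ as in the Main Theorem.
Like the proof in \cite{FMOS1}, ours starts from the following consequences of the Torelli theorem and of Markman's work on monodromy.
For (a) see \cite[Theorem~1.3 and Section~9]{Mar} and \cite[Proposition~4.1]{Deb}; for (b) see \cite[Proposition~3.2]{Apo}.

\begin{theo}\label{thm:known}
\begin{enumerate}[(a)]
\item For every pair $(X,\lambda)$ there is a unique holomorphic involution $\tau$ of $X$ with $H^2(X,\ZZ)^\tau=\ZZ\lambda$.
\item Two pairs with the same dimension and the same divisibility are deformation equivalent as polarized manifolds.
\end{enumerate}
\end{theo}

\begin{prop}\label{prop:rotation}
Let $M$ be a HK manifold of $\mathrm{K3}^{[n]}$-type with a real structure $\sigma$ such that $H^2(M,\ZZ)^\sigma=\ZZ\mu$ and $q(\mu)=2$.
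Then there exist pairs $(X,\lambda)$ of dimension $2n$ with $\dv(\lambda)=\dv(\mu)$, and for each of them $\Fix(\tau)$ is diffeomorphic to $M(\RR)$.
\end{prop}

\begin{proof}
If $\alpha$ is a K\"ahler class, so is $\alpha-\sigma^*\alpha$.
By the Calabi--Yau theorem \cite{Yau}, the latter class contains a unique Ricci-flat K\"ahler form $\omega_I$.
Uniqueness gives $\sigma^*\omega_I=-\omega_I$, so $\sigma$ is an isometry.
The map $\Omega\mapsto\ov{\sigma^*\Omega}$ is an antilinear involution of $H^{2,0}(M)$, so there is a symplectic form $\Omega$ with $\sigma^*\Omega=\ov\Omega$.
After a real rescaling, $\Omega=\omega_J+i\omega_K$, where $\omega_J,\omega_K$ are the K\"ahler forms of two complex structures $J,K$ that complete the given one to a hyperk\"ahler triple \cite{Bea}.

The involution $\sigma$ preserves the metric and $\omega_J$, hence it is holomorphic for $J$.
The class $[\omega_J]$ is invariant, hence a real multiple of $\mu$.
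Changing the sign of $\mu$ if needed, Kodaira's theorem shows that $\mu$ is ample on $(M,J)$.
The twistor family deforms $M$ to $(M,J)$, so $((M,J),\mu)$ is a pair.
By Theorem~\ref{thm:known}(a) its involution is $\sigma$, whose fixed locus is $M(\RR)$.

By Theorem~\ref{thm:known}(b), it remains to see that the diffeomorphism type of $\Fix(\tau)$ is unchanged by a small deformation of a pair $(X,\lambda)$.
The involution $\tau$ acts on the Kuranishi family of $X$.
Since $\tau^*=-1$ on $\lambda^\perp$, the local Torelli theorem shows that $\tau$ fixes every point of the locus $\Def(X,\lambda)$ where $\lambda$ stays of type $(1,1)$.
The involutions induced on the fibers over this locus have invariant lattice $\ZZ\lambda$, and their fixed loci are diffeomorphic by \ref{R2}.
\end{proof}


\section{Real K3 surfaces}\label{sec:K3}

Here we construct the surfaces on which our examples are built.

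\begin{defi}
A K3 surface $S$ with a real structure $\sigma$ is \emph{of sextic type} if $H^2(S,\ZZ)^\sigma=\ZZ h$ with $h^2=2$, and $S(\RR)$ is a connected orientable surface of genus $10$.
\end{defi}

For divisibility $1$ any such surface will do, and one is given in Section~\ref{subsec:example}.
For divisibility $2$ we need the following result, proved in Section~\ref{subsec:deform}.

\begin{prop}\label{prop:surface}
Let $n$ be a positive multiple of $4$.
There is a K3 surface $S$ of sextic type with $\Pic(S)=\ZZ L$, where $L$ is ample and $L^2=2n-2$, such that $|L|$ contains a real curve without real points.
\end{prop}

\subsection{The example}\label{subsec:example}

\begin{lemm}\label{lem:fermat}
There is a K3 surface of sextic type containing a real smooth rational curve $R$ without real points.
\end{lemm}

\begin{proof}
Let $T\subset\PP(1,1,1,3)$ be the double plane $w^2=x^6+y^6+z^6$, and let $h$ be the pull-back of the class of a line.
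Let $\sigma$ be the covering involution and let $\kappa$ be the conjugation of the coordinates; they commute.
We have $H^2(T,\ZZ)^\sigma=\ZZ h$ with $h^2=2$, and $\Fix(\sigma)=\{w=0\}$ is a curve of genus $10$.
The locus $R:=\Fix(\kappa)$ is disjoint from $\Fix(\sigma)$, and setting $w=1$ identifies it with the sphere $\{x^6+y^6+z^6=1\}\subset\RR^3$.

Both involutions preserve the Ricci-flat metric with K\"ahler class $h$.
As in the proof of Proposition~\ref{prop:rotation}, choose $\Omega=\omega_J+i\omega_K$ with $\kappa^*\Omega=\ov\Omega$.
Since $\sigma^*\Omega=-\Omega$, the involution $\kappa$ preserves $J$ and $\sigma$ reverses it.
Thus $((T,J),\sigma)$ is of sextic type.
The sphere $R$ is $\sigma$-invariant, and it is a complex curve in $(T,J)$, being the fixed locus of a holomorphic involution.
\end{proof}

\subsection{Deformations}\label{subsec:deform}

Let $S$ be of sextic type, and set
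\[
Q:=\{\eta\in H^2(S,\RR)\,:\,\eta\cdot h=0,\ \eta^2=2\}.
\]
A symplectic form with $\sigma^*\Omega=\ov\Omega$ has invariant real part, so the period of $S$ is $[h+i\eta_0]$ for some $\eta_0\in Q$.
For $\eta\in Q$ near $\eta_0$, let $S_\eta$ be the small deformation of $S$ with period $[h+i\eta]$.
Its Picard group consists of the integral classes orthogonal to $h$ and $\eta$.

\begin{lemm}\label{lem:deform}
Let $C\subset S$ be a nonzero real effective divisor without real points, such that $H^1(S,\cO_S(C))=0$.
If $\eta\in Q\cap[C]^\perp$ is close to $\eta_0$, then $S_\eta$ is of sextic type and contains a real effective divisor of class $[C]$ without real points.
\end{lemm}

\begin{proof}
The conjugate of the Kuranishi family $\cS\to\Def(S)$ is the universal deformation of the conjugate surface, which $\sigma$ identifies with $S$.
By universality, $\sigma$ extends (after shrinking) to compatible real structures on $\cS$ and $\Def(S)$.
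On periods it acts by $[\omega]\mapsto[\ov{\sigma^*\omega}]$, which fixes $[h+i\eta]$.
So $S_\eta$ has a real structure with the same action on cohomology, and it is of sextic type by \ref{R2}.

The line bundle $\cO_S(C)$ extends over the smooth invariant hypersurface $[C]^\perp\subset\Def(S)$.
It has no higher cohomology, so the linear systems of class $[C]$ on the nearby fibers form a projective bundle over this hypersurface.
The map $D\mapsto\sigma(D)$ is a real structure on this bundle, and it fixes $C$.
By \ref{R2}, $C$ deforms to a real divisor on $S_\eta$.
Finally, having no real points is an open condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
Write $n=4k$.
Start from the surface of Lemma~\ref{lem:fermat} and let $r:=[R]$.
Since $H^1(\cO(R))=0$, Lemma~\ref{lem:deform} applies to $R$.

Choose $\eta_1\in Q\cap r^\perp$ close to $\eta_0$ and proportional to a rational class.
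The lattice of integral classes orthogonal to $h$, $r$ and $\eta_1$ is even of signature $(1,18)$, and its discriminant group is generated by at most three elements.
An even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $3$ contains a unimodular hyperbolic plane \cite[Corollary~1.13.5]{Nik}.
Let $u$ be a class of square $2$ in such a plane.
Some class in the plane has product $1$ with $u$ and $0$ with $r$, so $\ZZ r\oplus\ZZ u$ is a saturated sublattice of $H^2(S,\ZZ)$.

Let $\eta_2$ be a very general point of $Q\cap\{r,u\}^\perp$ close to $\eta_1$, and let $S':=S_{\eta_2}$.
Then $\Pic(S')=\ZZ r\oplus\ZZ u$, and $S'$ contains a real effective divisor $R'$ of class $r$ without real points.
We may assume that $u$ lies in the positive cone.
The only classes of square $-2$ in $\Pic(S')$ are $\pm r$.
Hence a class in the closure of the positive cone is nef as soon as its product with $r$ is non-negative.
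Set $e:=u-r$ and $c:=r+2ke$.
Both are primitive, both have positive product with $u$, and
\[
e^2=0,\qquad e\cdot r=2,\qquad c^2=8k-2=2n-2,\qquad c\cdot r=4k-2.
\]
So $e$ and $c$ are nef.
In particular $|e|$ is a base point free pencil of elliptic curves \cite[Chapter~2, Proposition~3.10]{Huy}.
The involution $\sigma$ acts antiholomorphically on this pencil, so a general member $E$ is disjoint from $\sigma(E)$.
Therefore
\[
C:=R'+k\,(E+\sigma(E))
\]
is a real effective divisor of class $c$ without real points.
It is nef and big, so $H^1(\cO_{S'}(C))=0$.
Now apply Lemma~\ref{lem:deform} to $C$, with $\eta$ a very general point of $Q\cap c^\perp$ close to $\eta_2$.
The resulting surface has Picard group $\ZZ c$, and $c$ is ample on it because it is effective of positive square.
\end{proof}


\section{Proof of the Main Theorem in divisibility 1}\label{sec:div1}

Let $S$ be a K3 surface of sextic type.
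The Hilbert scheme $S^{[n]}$ (the Douady space, if $S$ is not projective) has the real structure $Z\mapsto\sigma(Z)$.
The following observation is used for both divisibilities.

\begin{prop}\label{prop:hilb}
For every $n\ge1$, the space $S^{[n]}(\RR)$ is non-empty and connected.
\end{prop}

\begin{proof}
For $0\le b\le n/2$, let $U_b$ be the set of reduced subschemes consisting of $n-2b$ real points and $b$ conjugate pairs.
By \ref{R1}, the union of the $U_b$ is dense in $S^{[n]}(\RR)$.
Each $U_b$ is the product of a configuration space of $S(\RR)$ and a configuration space of $(S\setminus S(\RR))/\sigma$.
These two manifolds are connected, of dimensions $2$ and $4$, so $U_b$ is non-empty and connected.

Suppose that $n-2b\geq2$.
Take coordinates $x,y$ at a real point as in \ref{R1}, and consider the subschemes $\{y=0,\ x^2=t\}$ for small real $t$.
Add to them $n-2b-2$ real points and $b$ conjugate pairs, fixed and outside the chart.
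We get a path in $S^{[n]}(\RR)$ which lies in $U_b$ for $t>0$ and in $U_{b+1}$ for $t<0$.
\end{proof}

For $n\ge2$ there is an orthogonal decomposition \cite{Bea}
\begin{equation}\label{eq:lattice}
H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta,\qquad q(\delta)=2-2n.
\end{equation}
Here $H^2(S,\ZZ)$ is embedded by symmetrization, and $2\delta$ is the class of the divisor of non-reduced subschemes.
For $n=1$ we set $\delta=0$.

\begin{proof}[Proof of the Main Theorem, divisibility 1 case]
On the first summand of \eqref{eq:lattice} the real structure acts as it does on $S$, and it sends $\delta$ to $-\delta$ by \ref{R3}.
So the invariant lattice of $S^{[n]}$ is $\ZZ h$.
Since $H^2(S,\ZZ)$ is unimodular, $\dv(h)=1$.
By Proposition~\ref{prop:rotation}, $\Fix(\tau)$ is diffeomorphic to $S^{[n]}(\RR)$, and we conclude by Proposition~\ref{prop:hilb}.
\end{proof}


\section{Proof of the Main Theorem in divisibility 2}\label{sec:div2}

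We introduce the example in Section~\ref{subsec:jac}, where we also deduce the theorem from three statements about its real points.
These are proved in Sections~\ref{subsec:without} and~\ref{subsec:with}.

By \eqref{eq:lattice}, a class of square $2$ and divisibility $2$ has the form $2x+m\delta$, with $x\in H^2(S,\ZZ)$ and $m$ odd.
Reducing its square modulo $8$ gives $4\,|\,n$.
We assume this from now on, and we fix $S$ and $L$ as in Proposition~\ref{prop:surface}.

\subsection{The compactified Jacobian}\label{subsec:jac}

All curves in $|L|\cong\PP^n$ are integral, of arithmetic genus $n$.
Let $M$ be the moduli space of torsion free sheaves of rank $1$ and degree $1-n$ on these curves, that is, of stable sheaves on $S$ with Mukai vector $v=(0,c_1(L),2-2n)$.
The support map $\pi\colon M\to|L|$ is a proper submersion over the smooth curves $C$, with fibers $\Pic^{1-n}(C)$.
It is equivariant for the real structure $F\mapsto\ov{\sigma^*F}$ on $M$.

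By \cite[Theorem~8.1]{Yos}, $M$ is a HK manifold of $\mathrm{K3}^{[n]}$-type, and Mukai's map $\vartheta\colon v^\perp\to H^2(M,\ZZ)$ is an isometry.
Up to sign, $\vartheta(\alpha)$ is the component of degree $2$ of
\[
\tfrac1m\,p_{M*}\big(\ch(\cE)\cdot p_S^*(\alpha^\vee\sqrt{\td_S})\big),
\]
for any quasi-universal sheaf $\cE$ on $S\times M$ of similitude $m$.

\begin{lemm}\label{lem:invariant}
We have $H^2(M,\ZZ)^\sigma=\ZZ\mu$, where $\mu:=\vartheta(0,h,0)$ has square $2$.
\end{lemm}

\begin{proof}
The sheaf $\cE':=\ov{(\sigma\times\sigma)^*\cE}$ is again quasi-universal, and $(\sigma\times\sigma)^*\ch_j(\cE)=(-1)^j\ch_j(\cE')$.
Since $\sigma$ preserves the orientation of $S$, the formula for $\vartheta$ gives
\[
\sigma^*\vartheta(a,x,b)=\vartheta(-a,\sigma^*x,-b).
\]
The invariant vectors are therefore the multiples of $(0,h,0)$, which lies in $v^\perp$.
\end{proof}

Consider the points of $M(\RR)$ whose support $C$ is smooth.
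Let $M_+$ be the set of those with $C(\RR)\ne\emptyset$, and let $M_-$ be the set of those with $C(\RR)=\emptyset$.

\begin{prop}\label{prop:components}
\begin{enumerate}[(a)]
\item No connected component of $M(\RR)$ meets both $M_+$ and $M_-$.
\item The set $M_-$ is non-empty and connected.
\item The set $M_+$ is non-empty and lies in one connected component of $M(\RR)$.
\end{enumerate}
\end{prop}

Granting this, we can finish.

\begin{proof}[Proof of the Main Theorem, divisibility 2 case]
By \ref{R1}, $M_+\cup M_-$ is dense in $M(\RR)$.
So $M(\RR)$ has exactly two connected components, by Proposition~\ref{prop:components}.
By Lemma~\ref{lem:invariant} and Proposition~\ref{prop:rotation}, there are pairs of dimension $2n$ and divisibility $\dv(\mu)$, and for all of them $\Fix(\tau)$ has two components.
Section~\ref{sec:div1} then rules out $\dv(\mu)=1$.
Hence $\dv(\mu)=2$, and the theorem follows.
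\end{proof}

The proof of Proposition~\ref{prop:components} uses some classical facts on real curves, for which we refer to \cite[Sections~2--4]{GH}.
The components of the real locus of a smooth real curve are called \emph{ovals}.

\begin{theo}\label{thm:curves}
Let $C$ be a smooth connected projective real curve of genus $n$, and let $d\in\ZZ$.
\begin{enumerate}[(a)]
\item (Harnack) The curve $C$ has at most $n+1$ ovals.
\item If $C(\RR)\ne\emptyset$, then every real point of $\Pic^d(C)$ is the class of a real divisor.
Two real divisors of degree $d$ whose degrees on each oval agree modulo $2$ define points of the same connected component of $\Pic^d(C)(\RR)$.
\item If $C(\RR)=\emptyset$ and $n$ is even, then $\Pic^d(C)(\RR)$ is non-empty and connected.
\end{enumerate}
\end{theo}

We also need two remarks on the linear system.
First, since $L$ generates $\Pic(S)$ and $L^2\geq4$, it is very ample \cite{SD}.
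So there is a Zariski closed set $B\subset|L|$ of singular curves, of codimension at least $2$ in $|L|$, such that every singular curve outside $B$ has exactly one singular point, a node \cite[Section~2.1]{Voi}.

Second, fix a real curve $C_\infty\in|L|$ without real points.
Let $V$ be the real vector space of rational functions $f$ on $S$ with poles bounded by $C_\infty$ and $\ov{f\circ\sigma}=f$.
The map $f\mapsto C_f:=(f)+C_\infty$ identifies $\PP(V)$ with $|L|(\RR)$.
Each nonzero $f\in V$ restricts to a smooth real-valued function on $S(\RR)$, with zero set $C_f(\RR)$.
If $C_f$ is smooth, then $0$ is a regular value of this function.

\subsection{Curves without real points}\label{subsec:without}

\begin{proof}[Proof of Proposition~\ref{prop:components}(a)]
Let $[F]\in M(\RR)$.
An isomorphism $F\cong\ov{\sigma^*F}$ is an antilinear automorphism $\varphi$ of $F$ covering $\sigma$.
Since $F$ is simple, $\varphi^2$ is a nonzero scalar, and this scalar is real because it commutes with $\varphi$.
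Replacing $\varphi$ by $z\varphi$ multiplies it by $|z|^2$, so its sign $\epsilon(F)$ depends only on $F$.

The function $\epsilon$ is locally constant.
Indeed, over a small invariant open neighborhood $U\subset M$ of $[F]$ there is a universal sheaf.
Its conjugate is also universal, so the two differ by a line bundle on $U$, and they are isomorphic after shrinking $U$.
Thus $\varphi$ can be chosen on the whole family.
Then $\varphi^2$ is a nowhere vanishing continuous function on $U$, with real values on $U(\RR)$.

If $[F]\in M_+$, then $\varphi$ acts on the one-dimensional fiber of $F$ at a real point of its support as $z\mapsto a\bar z$.
So $\varphi^2=|a|^2$ and $\epsilon(F)=1$.
Now let $[F]\in M_-$, with support $C$, and suppose that $\epsilon(F)=1$.
Normalize $\varphi$ so that $\varphi^2=1$.
As an antilinear involution of the space of rational sections of the line bundle $F$ on $C$, it fixes a nonzero section.
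The divisor of this section is real, and it has even degree because $C(\RR)=\emptyset$.
But $\deg F=1-n$ is odd.
Hence $\epsilon=-1$ on $M_-$.
\end{proof}

\begin{rema}
In \cite{KR}, where the degree is equal to the genus, the negative sign does not occur when $S(\RR)\neq\emptyset$.
Here the degree and the genus have opposite parities, and the negative sign occurs on sheaves whose support misses $S(\RR)$.
\end{rema}

\begin{proof}[Proof of Proposition~\ref{prop:components}(b)]
Let $P\subset|L|(\RR)$ be the set of curves without real points.
Since $S(\RR)$ is connected, $P$ is the image of the open convex cone
\[
\{f\in V\,:\,f>0\text{ on }S(\RR)\},
\]
which contains the constant $1$.
So $P$ is open, non-empty and connected.
The singular points of a curve in $P$ come in conjugate pairs, so the smooth curves in $P$ are exactly those outside $B$.
As $B\cap|L|(\RR)$ is a real algebraic set of codimension at least $2$, the set $P\setminus B$ is non-empty and connected.
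By \ref{R2}, $M_-\to P\setminus B$ is a locally trivial fibration.
Its fibers are non-empty and connected by Theorem~\ref{thm:curves}(c).
\end{proof}

\subsection{Curves with real points}\label{subsec:with}

We will connect each point of $M_+$ to the ideal sheaf of $n-1$ points on a curve.
This can be done without moving the curve, unless it has $n+1$ ovals.
The next lemma deals with that case: it moves the curve in a pencil along which no oval shrinks to a point.

\begin{lemm}\label{lem:maximal}
Let $C\in|L|(\RR)$ be smooth with $n+1$ ovals.
There are a path $(C_t)_{0\le t\le T}$ in $|L|(\RR)$ and continuous paths $p_0(t),\dots,p_n(t)$ of smooth real points of $C_t$, such that $C_0=C$, the points $p_i(0)$ lie on distinct ovals, and $C_T$ is smooth with at most $n$ ovals.
\end{lemm}

\begin{proof}
Write $C=C_f$.
Let $D_1,\dots,D_m$ be those components of $S(\RR)\setminus C$ that are discs.
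Each of them is bounded by one oval.
No oval bounds two of them, since $S(\RR)$ is connected and is not a sphere.
So $m\le n+1$.

Call $g\in V$ \emph{general} if $C_g$ is smooth and transverse to $C$, and the pencil they span avoids $B$.
This is a non-empty Zariski open condition on $C_g\in|L|$.
Given such a $g$, we write $f_t:=f+tg$ and $C_t:=C_{f_t}$.

\smallskip
\noindent\emph{Step 1. There are a general $g$ and points $x_i\in D_i$ such that}
\begin{enumerate}[(i)]
\item $f_t(x_i)\ne0$ for all $t\ge0$ and $1\le i\le m$;
\item $C_t$ is singular for some $t>0$.
\end{enumerate}

Suppose first that $m=n+1$.
Then every oval bounds one of the discs.
The complement of the closed discs is connected, and $f$ does not vanish on it.
So $f$ has the same sign on all the $D_i$, and we may assume that it is positive.
Take $g$ general and positive on $S(\RR)$.
Then (i) holds for any choice of the $x_i$.
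For large $t$ the curve $C_t$ has no real points, which forces (ii).

Suppose now that $m\le n$.
The rational map $S^n\dashrightarrow|L|$ which sends $n$ points to the curve through them is dominant, because a general hyperplane section spans its hyperplane.
By \ref{R1}, there is thus a general $g$ vanishing at points $x_1,\dots,x_n\in S(\RR)$ with $x_i\in D_i$ for $i\le m$.
This gives (i).
If all real members of the pencil were smooth, then the blow-up of $S(\RR)$ at the real base points would fiber over the circle $\PP^1(\RR)$.
This is impossible, since its Euler characteristic is at most $-18$.
So $C_t$ is singular for some real $t\neq0$, and (ii) holds after changing the sign of $g$ if needed.

\smallskip
\noindent\emph{Step 2. Crossing the first singular curve.}
Let $t_1>0$ be the smallest value for which $C_{t_1}$ is singular.
By (i), for $0\le t<t_1$ the curves $C_t(\RR)$ form an isotopy in the complement of $x_1,\dots,x_m$.
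Hence, for these $t$,
\begin{equation}\label{eq:discs}
\text{every disc component of $S(\RR)\setminus C_t$ contains one of $x_1,\dots,x_m$.}
\end{equation}
The curve $C_{t_1}$ has a unique singular point $y$, which is therefore real, and is a node.
By transversality, $y$ is not a base point of the pencil, so $g(y)\ne0$.
Near $y$, the curve $C_t(\RR)$ is the level set $\{-f/g=t\}$, and $y$ is a non-degenerate critical point of $-f/g$.
By (i), we can choose a Morse chart $W\subset S(\RR)$ around $y$ containing none of $x_1,\dots,x_m$.

If $y$ were a local maximum, then for $t$ slightly smaller than $t_1$ there would be a disc component of $S(\RR)\setminus C_t$ inside $W$, contradicting \eqref{eq:discs}.
So $y$ is a saddle or a local minimum.
In either case, for $t<t_1$ no oval of $C_t$ is contained in $W$.

By compactness and the implicit function theorem, for small $\varepsilon>0$ every point of $C_{t_1-\varepsilon}(\RR)\setminus W$ extends to a path of smooth real points of $C_t$, for $|t-t_1|\le\varepsilon$.
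Choose one such point on each of the $n+1$ ovals, and extend these paths back to $t=0$ by the isotopy.
This defines $p_0(t),\dots,p_n(t)$ up to time $T:=t_1+\varepsilon$, and $C_T$ is smooth.

Finally, when $C_t$ is smooth, $\{f_t\ge0\}\subset S(\RR)$ is a compact orientable surface with boundary $C_t(\RR)$.
Its Euler characteristic is congruent modulo $2$ to the number of ovals.
By Morse theory, it changes by $\pm1$ as $t$ crosses $t_1$.
So $C_T$ does not have $n+1$ ovals, and by Theorem~\ref{thm:curves}(a) it has at most $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:components}(c)]
A general $f\in V$ that changes sign on $S(\RR)$ defines a smooth curve $C$ with a real point $p$, and $\cO_C((1-n)p)$ lies in $M_+$.
So $M_+\neq\emptyset$.

Consider the compact space
\[
\Gamma:=\{(Z,C)\in S^{[n-1]}(\RR)\times|L|(\RR)\,:\,Z\subset C\}.
\]
The fibers of $\Gamma\to S^{[n-1]}(\RR)$ are real projective spaces of dimension at least $1$.
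So $\Gamma$ is connected, by Proposition~\ref{prop:hilb}.
The ideal sheaves $\ker(\cO_C\to\cO_Z)$ are torsion free of rank $1$ and degree $1-n$, and they form a flat family over the scheme of all pairs $Z\subset C$.
Hence they define a continuous map $\Gamma\to M(\RR)$.
Let $Y$ be the connected component of $M(\RR)$ that contains its image.
We show that $M_+\subset Y$.

By Theorem~\ref{thm:curves}(b), a point of $M_+$ has the form $\cO_C(D)$, with $D$ a real divisor of degree $1-n$ on a smooth curve $C$.
Let $j$ be the number of ovals on which $D$ has odd degree.
Then $j\equiv n-1\pmod 2$, so by Theorem~\ref{thm:curves}(a) either $j\le n-1$ or $j=n+1$.

If $j\le n-1$, let $Z\subset C$ consist of one point on each of these $j$ ovals and of $(n-1-j)/2$ conjugate pairs.
By Theorem~\ref{thm:curves}(b), $\cO_C(D)$ and $\cO_C(-Z)$ lie in the same component of $\Pic^{1-n}(C)(\RR)$.
So $\cO_C(D)$ lies in $Y$.

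If $j=n+1$, then $C$ has $n+1$ ovals and $D$ has odd degree on each of them.
With the notation of Lemma~\ref{lem:maximal}, the line bundles
\[
F_t:=\cO_{C_t}\big(p_0(t)-p_1(t)-\dots-p_n(t)\big),\qquad 0\le t\le T,
\]
form a continuous path in $M(\RR)$, because the $p_i(t)$ are smooth points.
By Theorem~\ref{thm:curves}(b), $F_0$ is in the same component as $\cO_C(D)$.
The point $F_T$ belongs to $M_+$ and its support has at most $n$ ovals, so it lies in $Y$ by the previous case.
Hence $\cO_C(D)$ lies in $Y$ as well.
\end{proof}


\begin{thebibliography}{LLSvS17}

\bibitem[Apo14]{Apo} Apostolov, A., Moduli spaces of polarized irreducible symplectic manifolds are not necessarily connected, {\it Ann.~Inst.~Fourier} {\bf 64} (2014), 189--202.

\bibitem[Bea83]{Bea} Beauville, A., Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, {\it J.~Differential Geom.} {\bf 18} (1983), 755--782.

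\bibitem[BFGK25]{BFGK} Billi, S., Fu, L., Grossi, A., Kharlamov, V., On maximality of involutions of hyper-K\"ahler manifolds and punctual Hilbert schemes of surfaces, eprint {\tt arXiv:2509.17939}.

\bibitem[BW14]{BW} Biswas, I., Wilkin, G., Anti-holomorphic involutive isometry of hyper-K\"ahler manifolds and branes, eprint {\tt arXiv:1410.6616}.

\bibitem[CF18]{CF} Cattaneo, A., Fu, L., Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds, eprint {\tt arXiv:1806.03864}.

\bibitem[Deb18]{Deb} Debarre, O., Hyperk\"ahler manifolds, eprint {\tt arXiv:1810.02087}.

\bibitem[DIK00]{DIK} Degtyarev, A., Itenberg, I., Kharlamov, V., {\it Real Enriques surfaces}, Lecture Notes in Math.~{\bf 1746}, Springer, Berlin, 2000.

\bibitem[FMOS22]{FMOS1} Flapan, L., Macr\`i, E., O'Grady, K., Sacc\`a, G., The geometry of antisymplectic involutions,~I, {\it Math.~Z.} {\bf 300} (2022), 3457--3495; {\tt arXiv:2102.02161}.

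\bibitem[FMOS23]{FMOS2} \bysame, The geometry of antisymplectic involutions,~II, eprint {\tt arXiv:2309.02238}.

\bibitem[FJM16]{FJM} Franco, E., Jardim, M., Menet, G., Brane involutions on irreducible holomorphic symplectic manifolds, eprint {\tt arXiv:1606.09040}.

\bibitem[GH81]{GH} Gross, B., Harris, J., Real algebraic curves, {\it Ann.~Sci.~\'Ecole Norm.~Sup.~(4)} {\bf 14} (1981), 157--182.

\bibitem[Huy16]{Huy} Huybrechts, D., {\it Lectures on K3 surfaces}, Cambridge University Press, Cambridge, 2016.

\bibitem[KR13]{KR} Kharlamov, V., R\u{a}sdeaconu, R., Counting real rational curves on K3 surfaces, eprint {\tt arXiv:1311.7621}.

\bibitem[LLSvS17]{LLSvS} Lehn, C., Lehn, M., Sorger, C., van Straten, D., Twisted cubics on cubic fourfolds, {\it J.~Reine Angew.~Math.} {\bf 731} (2017), 87--128.

\bibitem[Mar11]{Mar} Markman, E., A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in {\it Complex and differential geometry}, 257--322, Springer Proc.~Math.~{\bf 8}, Springer, Heidelberg, 2011.

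\bibitem[Nik80]{Nik} Nikulin, V., Integral symmetric bilinear forms and some of their applications, {\it Math.~USSR Izv.} {\bf 14} (1980), 103--167.

\bibitem[NS03]{NS} Nikulin, V., Saito, S., Real K3 surfaces with non-symplectic involutions and applications, eprint {\tt arXiv:math/0312396}.

\bibitem[O'G06]{OG} O'Grady, K., Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics, {\it Duke Math.~J.} {\bf 134} (2006), 99--137.

\bibitem[SD74]{SD} Saint-Donat, B., Projective models of K-3 surfaces, {\it Amer.~J.~Math.} {\bf 96} (1974), 602--639.

\bibitem[Sch10]{Sch} Schaffhauser, F., Real points of coarse moduli schemes of vector bundles on a real algebraic curve, eprint {\tt arXiv:1003.5285}.

\bibitem[Voi03]{Voi} Voisin, C., {\it Hodge theory and complex algebraic geometry II}, Cambridge University Press, Cambridge, 2003.

\bibitem[Yau78]{Yau} Yau, S.-T., On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation,~I, {\it Comm.~Pure Appl.~Math.} {\bf 31} (1978), 339--411.

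\bibitem[Yos01]{Yos} Yoshioka, K., Moduli spaces of stable sheaves on abelian surfaces, {\it Math.~Ann.} {\bf 321} (2001), 817--884.

\end{thebibliography}
\end{document}
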